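\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ep}{\epsilon}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Infinitesimal deformations of $W(n)$ and $S(n)$]
{A short computation of the infinitesimal deformations of the
Witt-Jacobson and Special algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viviani's theorems on the infinitesimal deformations of the
restricted Lie algebras $W(n)$ and $S(n)$. For $S(3)$, and for $S(4)$ in characteristic
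$3$, we show that his list of cocycles is incomplete and we complete it.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic $p>3$, a finite-dimensional simple Lie
algebra is of classical, Cartan or Melikian type (see \cite{STR}). The infinitesimal
deformations of a Lie algebra $\g$ form the space $H^2(\g,\g)$ (see \cite{GER}), and Rudakov
\cite{RUD} proved that the algebras of classical type have none. Those of Cartan type behave
differently. For the restricted Witt-Jacobson algebras $W(n)$ and Special algebras $S(n)$,
this space is the subject of Viviani's paper \cite{VIV}.

We compute it here by a shorter method. Throughout, $F$ is any field of characteristic
$p\geq 3$. The operator $\Sq$ is recalled in subsection 2.3, the algebras in subsections 3.1
and 4.1, and the cocycles $\Theta,\Psi,\Phi_i$ are defined in subsection 4.2.

\begin{theo}\label{W-theorem}
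The classes of $\Sq(D_1),\dots,\Sq(D_n)$ form a basis of the space $H^2(W(n),W(n))$, unless
$(n,p)=(1,3)$, in which case this space is zero.
\end{theo}

\begin{theo}\label{S-theorem}
Let $n\geq 3$ and $(n,p)\neq(3,3)$. A basis of $H^2(S(n),S(n))$ is given by the classes of
$\Sq(D_1),\dots,\Sq(D_n)$ and $\Theta$, together with $\Psi$ if $n=3$, and together with
$\Phi_1,\dots,\Phi_4$ if $(n,p)=(4,3)$.
\end{theo}

The first statement is \cite[Theorem 1.1]{VIV}. The second has the hypotheses of
\cite[Theorem 1.2]{VIV}, and the same conclusion except that $\Psi$ and the $\Phi_i$ are
missing there. So that theorem is false for $n=3$ and for $(n,p)=(4,3)$, and true in all its
other cases. The counterexamples are verified directly in subsection 4.2. The cocycle $\Psi$
is classical in Gelfand-Fuks cohomology (see \cite{FUK}), and the corresponding infinitesimal
deformation of the divergence-free vector fields on a $3$-manifold goes back to Lecomte-Roger
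\cite{LR}. We know of no reference for the deformations $\Phi_i$, although their weights are
of the kind found in the cohomology of Frobenius kernels in \cite{BNP}.

The deformations of the Witt-Jacobson algebras were first described by
D\v zumadildaev-Kostrikin \cite{DK} in rank one and by D\v zumadildaev \cite{DZ1,DZ2} in
general. The detailed proof in \cite{VIV} goes through three Hochschild-Serre spectral
sequences and the cohomology of $\mathfrak{gl}(n)$ or $\mathfrak{sl}(n)$ with values in
modules built from each graded piece. We keep its reduction to the subalgebra of
non-negative degree. This is an instance of the modular Shapiro lemma of D\v zumadildaev
\cite{DZ3} and Farnsteiner-Strade \cite{FS}, and we prove the part that we need. We also
borrow from \cite{VIV} some of the brackets in Lemmas \ref{W-comm} and \ref{S-comm} and the
commuting pair in Proposition \ref{quotient}. No result of \cite{VIV} is assumed.

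The rest is replaced by one observation: a cocycle is trivial as soon as a single scalar
component of it is trivial, apart from a few cases of low degree. The radical of this
component is a subalgebra, so it suffices to test a few generators, and most of them lie in
it because of their weight. For $W(n)$ with $n\geq 3$ exactly one coefficient survives, and
there is no equation to solve. For $S(n)$ we enlarge the radical by means of commuting
elements, a device familiar from the theory of central extensions (compare \cite{VDK}).
Celousov's theorem $H^1(W(n),W(n))=0$ (see \cite{CEL}) is obtained along the way.

\section{Preliminaries on the cohomology of Lie algebras}

\subsection{General theory}

We write $\partial$ for the Chevalley-Eilenberg differential:
\begin{align*}
\partial g(X,Y)&=X\cdot g(Y)-Y\cdot g(X)-g([X,Y]),\\
\partial c(X,Y,Z)&=\textstyle\sum_{\rm cyclic}\bigl(X\cdot c(Y,Z)-c([X,Y],Z)\bigr).
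\end{align*}
Besides long exact sequences and cup products, we use two standard facts (see
\cite[Chap. XIII]{CE} and \cite[Chap. 1]{FUK}). A Lie algebra $\g$ acts trivially on
$H^*(\g,M)$. For a subalgebra $\h$ and an $\h$-module $M$, restriction and evaluation at $1$
give Shapiro's isomorphism
$$H^*\bigl(\g,\Hom_{U(\h)}(U(\g),M)\bigr)\cong H^*(\h,M).$$

\subsection{The radical of a scalar cocycle}

Let $\omega\in Z^2(\g,F)$ and let $K=\{Z\in\g : \omega(Z,\g)=0\}$ be its radical. The cocycle
condition gives
\begin{equation}\label{inv}
\omega([Z,X],Y)=-\omega(X,[Z,Y])\qquad (Z\in K,\ X,Y\in\g).
\end{equation}
In particular $K$ is a subalgebra.

\subsection{Squaring operation}

To a derivation $\gamma$ of $\g$, Gerstenhaber \cite{GER} attaches the cocycle
$\Sq(\gamma)\in Z^2(\g,\g)$ given by
$$\Sq(\gamma)(X,Y)=\sum_{i=1}^{p-1}\frac{[\gamma^i(X),\gamma^{p-i}(Y)]}{i!\,(p-i)!}.$$
For $D\in\g$ we abbreviate $\Sq(\ad D)$ to $\Sq(D)$.

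\section{The Witt-Jacobson algebra}

\subsection{Definition and basic properties}

Let $\ep_1,\dots,\ep_n$ be the standard basis of $\Z^n$, which we order coordinatewise. Put
$\un a=(a,\dots,a)$ and $\tau=\un{p-1}$. For $\alpha\in\Z^n$ put $|\alpha|=\sum\alpha_i$ and
$\alpha^-=\sum\max(-\alpha_i,0)$.

Let $A=F[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ and $D_i=\partial/\partial x_i$. The algebra
$W=W(n)={\rm Der}\,A$ has the basis $x^bD_i$ with $\un0\leq b\leq\tau$. We give $x^bD_i$ the
\emph{weight} $b-\ep_i\in\Z^n$, not reduced modulo $p$, and the \emph{degree} $|b|-1$. We
write $W_\alpha$ and $W_d$ for the corresponding graded pieces. Then
\begin{equation}\label{weights}
W_\alpha=0\quad\text{if some }\alpha_i\geq p,\text{ if }\alpha^-\geq2,\text{ or if }
\alpha=\tau,
\end{equation}
and a non-zero $W_\alpha$ with $\alpha_i=-1$ is spanned by $x^{\alpha+\ep_i}D_i$. Let
$h_i=x_iD_i$ and $T=\bigoplus Fh_i$. An element $u=\sum u_ih_i$ of $T$ acts on $W_\alpha$ by
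the scalar $\alpha(u)=\sum\alpha_iu_i$.

\begin{lemma}\label{W-comm}
If $n\geq2$, then $[W_{\geq1},W_{\geq1}]=W_{\geq2}$. Hence $W_1$ generates $W_{\geq1}$.
\end{lemma}
\begin{proof}
Consider $x^bD_j$ with $|b|\geq3$. If $b_j=1$, use $[x^{b-\ep_j}D_j,x_j^2D_j]=2x^bD_j$. If
$b_j\neq1$ and $b_i>0$ for some $i\neq j$, use $[x_ih_j,x^{b-\ep_i}D_j]=(b_j-1)x^bD_j$. If
$x^b=x_j^m$, take $i\neq j$ and use the first case together with
\[[x_j^{m-1}D_i,x_ih_j]=x_j^mD_j-(m-1)x_j^{m-1}h_i.\qedhere\]
\end{proof}

\subsection{Strategy of the proof}

The arguments of this section serve for both families. So let $L$ be either $W$, or the
algebra $S=S(n)$ of subsection 4.1 with $n\geq3$ and $(n,p)\neq(3,3)$. Consider the
$L_{\geq0}$-module $V=W/W_{\geq0}$, with basis $D_1,\dots,D_n$. It is irreducible under $L_0$
and trivial under $L_{\geq1}$.

We say that a cochain $c=\sum c_kD_k\in C^q(L_{\geq0},V)$ has \emph{type} $\mu\in\Z^n$ if each
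$c_k$ vanishes on all $q$-tuples of weight vectors whose weights do not add up to
$\mu-\ep_k$. By (\ref{weights}), the type of a non-zero $q$-cochain satisfies
\begin{equation}\label{bounds}
|\mu|\geq1,\qquad \mu^-\leq q,\qquad \mu_i\leq q(p-1)+1 .
\end{equation}
The cochain complex is the direct sum of its subcomplexes of fixed type, and $u\in T\cap L$
acts on type $\mu$ by $-\mu(u)$. So type $\mu$ carries no cohomology unless
$\mu(T\cap L)=0$, that is
\begin{equation}\label{cong}
\mu\in p\Z^n\ \text{ if }L=W,\qquad \mu_1\equiv\dots\equiv\mu_n \bmod p\ \text{ if }L=S.
\end{equation}
Call $\mu$ \emph{admissible} if it satisfies (\ref{cong}), and (\ref{bounds}) with $q=2$. Then
$H^2(L_{\geq0},V)$ is the sum of its components $H_\mu$ of admissible type. Permuting the
variables permutes the $H_\mu$.

For $c\in Z^2(L,W)$, let $\bar c\in Z^2(L_{\geq0},V)$ be obtained by restriction and
projection. Note that $\overline{\Sq(D_i)}$ has type $p\ep_i$. There are three steps.

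\underline{STEP I}: The map $c\mapsto\bar c$ is injective on cohomology (Proposition
\ref{shapiro}).

\underline{STEP II}: If $n\geq2$ and $|\mu|\geq3$, a class in $H_\mu$ is detected by any one
of its scalar components (Proposition \ref{scalar}).

\underline{STEP III}: The $H_\mu$ with some $\mu_i\geq p$ contribute exactly the classes
$\overline{\Sq(D_i)}$ (Proposition \ref{large}).

For $L=W$ every admissible type has a coordinate equal to $p$, so Theorem \ref{W-theorem}
follows from Steps I and III.

\subsection{Reduction to $L_{\geq0}$}

\begin{pro}\label{shapiro}
We have $H^1(L,W)=0$, and $H^2(L,W)\to H^2(L_{\geq0},V)$ is injective.
\end{pro}
\begin{proof}
First note that
\begin{equation}\label{small}
\text{no $\mu$ with $\mu^-\leq1$ and $|\mu|\in\{1,2\}$ satisfies (\ref{cong}).}
\end{equation}
This is clear for $W$. For $S$, if $\mu^-=0$ then some $\mu_i$ is zero and $p$ would divide
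$|\mu|$, while $\mu^-=1$ would give $|\mu|\geq2(p-1)-1$.

The $0$-cochains of $L_{\geq0}$ in $V$ have types $\ep_k$. If $n\geq2$, a $1$-cocycle kills
$L_{\geq2}$ by Lemmas \ref{W-comm} and \ref{S-comm}, so its types are as in (\ref{small}). If
$n=1$, the $1$-cochains have types $1,\dots,p-1$. Hence
$H^0(L_{\geq0},V)=H^1(L_{\geq0},V)=0$.

By the Poincar\'e-Birkhoff-Witt theorem,
$$M_0:=\Hom_{U(L_{\geq0})}(U(L),V)=\Hom_F(F[D_1,\dots,D_n],V).$$
The elements $D_i^p$ are central in $U(L)$. Let $M_j\subset M_0$ be the submodule killed by
$D_1^p,\dots,D_j^p$. Since these form a regular sequence in $F[D_1,\dots,D_n]$, the sequences
$$0\longrightarrow M_j\longrightarrow M_{j-1}\xrightarrow{\ D_j^p\ }M_{j-1}\longrightarrow0$$
are exact. Starting from Shapiro's isomorphism, they show inductively that
$H^0(L,M_j)=H^1(L,M_j)=0$ and that $H^2(L,M_j)$ embeds in $H^2(L,M_0)=H^2(L_{\geq0},V)$.
Finally, the Taylor expansion $Y\mapsto(u\mapsto u\cdot Y \bmod W_{\geq0})$ is an isomorphism
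of $L$-modules from $W$ to $M_n$.
\end{proof}

\subsection{Reduction to a scalar cocycle}

\begin{pro}\label{scalar}
Let $n\geq2$ and let $c\in Z^2(L_{\geq0},V)$ have type $\mu$, with $|\mu|\geq3$. If one
component $c_k$ restricts to a coboundary in $C^2(L_{\geq1},F)$, then $c$ is a coboundary.
\end{pro}
\begin{proof}
For $X\in L_0$ and $Y,Z\in L_{\geq1}$ the cocycle condition is
\begin{equation}\label{equiv}
X\cdot c(Y,Z)-c([X,Y],Z)-c(Y,[X,Z])=-c(X,[Y,Z]).
\end{equation}
So $c$ is $L_0$-equivariant on the kernel $N$ of the bracket
$\Lambda^2L_{\geq1}\to L_{\geq2}$. As $c_k(N)=0$, the submodule $c(N)$ of $V$ is proper, hence
zero. Therefore $c(Y,Z)=g([Y,Z])$ on $L_{\geq1}$, for a $1$-cochain $g$ of type $\mu$.
Replacing $c$ by $c+\partial g$, we have $c(L_{\geq1},L_{\geq1})=0$. Now (\ref{equiv}) and
Lemmas \ref{W-comm} and \ref{S-comm} give $c(L_0,L_{\geq2})=0$. Lastly $c(L_0,L_0+L_1)=0$
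because $|\mu|\geq3$.
\end{proof}

We fix the following notation for the rest of the paper. Let $\q_k\supset L_{\geq1}$ be the
subalgebra of those $X\in L_{\geq0}$ for which $X(x_k)$ has no linear term. No element of
$\q_k\cdot V$ involves $D_k$, so $c_k$ is a scalar cocycle on $\q_k$. Given a cocycle $c$ of
type $\mu$, put
$$\omega=c_1|_{\q_1},\qquad K=\text{the radical of }\omega,\qquad \lambda=\mu-\ep_1 .$$
To \emph{correct} $\omega$ is to subtract $g([\,\cdot\,,\cdot\,])$ from it, where $g$ is a
linear form on $L_\lambda$ extended by zero to the other weights. Under the assumptions on
$n$ and $\mu$ in Proposition \ref{scalar}, \emph{$c$ is a coboundary if $L_1\subset K$ after a
correction}, because $L_1$ generates $L_{\geq1}$.

For $X\in\q_1$ of weight $\alpha$, the form $\omega(X,\cdot)$ is supported on the single
weight space $P(X):=L_{\lambda-\alpha}$. Thus $X\in K$ if $P(X)=0$. More generally
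(\ref{inv}) gives the rule
\begin{equation}\tag{R}
\parbox{0.8\textwidth}{$X\in K$ if $P(X)$ is spanned by brackets $[Z,Y]$ such that
$Y\in\q_1$, $Z\in K$ and $[Z,X]\in K$.}
\end{equation}

\begin{lemma}\label{gen}
Let $n\geq3$. If $K$ contains $x_1D_2,\dots,x_1D_n$ and $L_1\cap AD_1$, then it contains
$L_1$.
\end{lemma}
\begin{proof}
Let $E_j=\ad(x_1D_j)$, let $f$ be a quadratic form in $x_2,\dots,x_n$, and let $i,j\geq2$ be
distinct. Then $fD_1\in K$, and modulo $AD_1$ we have
$$E_j(fD_1)\equiv-fD_j,\quad E_j^2(fD_1)\equiv-2x_1D_j(f)D_j,\quad
E_i^2E_j(x_i^2D_1)\equiv-2x_1^2D_j .$$
These elements of $K$ span $W_1$ modulo $AD_1$.
\end{proof}

\subsection{Computation of the types with a large coordinate}

\begin{pro}\label{large}
Let $\mu$ be admissible, with some coordinate at least $p$. Then $H_\mu=0$ unless
$\mu=p\ep_i$ for some $i$. The class of $\overline{\Sq(D_i)}$ is a basis of $H_{p\ep_i}$,
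except that this space is zero if $(n,p)=(1,3)$.
\end{pro}
\begin{proof}
If $e,Y\in\q_1$ commute, then $\omega(e,Y)$ depends only on the class of $c$. For
$\mu=p\ep_i$ we find such a pair for which this number is non-zero on $\overline{\Sq(D_i)}$
and vanishes only on coboundaries.

\smallskip
\fbox{$n\geq3$} We may assume $\mu_2\geq p$. Then $|\mu|\geq3$. Indeed this is clear if
$\mu^-=0$ or $\mu_2\geq5$, and otherwise $p=3$, $\mu_2=4$, one coordinate is $-2$ and the
others are positive.

By (\ref{weights}), $K$ contains every element of $\q_1$ of weight $\alpha$ with
$\alpha_2\leq0$. Among these are the $x_1D_j$ with $j\geq2$, and the $fD_1\in L_1$ with $f$
free of $x_2$. Put $e=x_2D_3$. If $e\in K$, then the formula $[e,fD_1]=x_2D_3(f)D_1$ gives
$L_1\cap AD_1\subset K$, so $c$ is a coboundary by Lemma \ref{gen}.

The weight of $P(e)$ is $\mu-\ep_1-\ep_2+\ep_3$. If $\mu\neq p\ep_2$, then either $\mu_2>p$,
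or $\mu\in\{0,p\}^n$ and we may assume $\mu_3=p$. In both cases $P(e)=0$. If $\mu=p\ep_2$,
then $P(e)$ is spanned by $Y=x_2^{p-1}x_3D_1$, and we have $[e,Y]=0$ and $\Sq(D_2)(e,Y)=D_1$.

\smallskip
\fbox{$n=2$} We may assume that $\mu$ is $(p,p)$ or $(p,0)$. Put $e=x_1D_2$ and
$X=x_2^2D_2$. Under $E=\ad e$, the space $W_1$ is generated by $X$ and $x_2^2D_1$. Since
$P(x_2^2D_1)=0$, it suffices to get $e,X\in K$. If $\mu=(p,p)$, then $P(e)=P(X)=0$.

If $\mu=(p,0)$, then $P(e)$ has the basis $Y'=x_1^{p-2}x_2^2D_2$, $Y=Y'+2x_1^{p-1}x_2D_1$.
Here $[e,Y']\neq0$, $[e,Y]=0$ and $\Sq(D_1)(e,Y)=2D_1$. Suppose that $\omega(e,Y)=0$. Then a
correction puts $e$ in $K$. The space $P(X)$ is spanned by $x_1^{p-1}D_2$. For $p\geq5$ this
element is $\frac16E^3(x_1^{p-4}x_2^3D_2)$, and $E^3X=0$, so $X\in K$ by (\ref{inv}). For
$p=3$ it is $\frac12E^2X$, and $\omega(X,E^2X)=-\omega(EX,EX)=0$.

\smallskip
\fbox{$n=1$} Here $\mu=p$. With $e_i=x_1^{i+1}D_1$, the cocycle $c$ is given by the numbers
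$a_i=\omega(e_i,e_{p-1-i})=-a_{p-1-i}$ for $1\leq i\leq p-2$. In particular $a_{(p-1)/2}=0$,
which settles $p=3$. For $p\geq5$, the elements $e_1,e_{p-2}$ commute and
$\Sq(D_1)(e_1,e_{p-2})=-3D_1$. If $a_1=0$, then $e_1\in K$, and (\ref{inv}) gives
$(i+3)a_i=(i-1)a_{i+1}$ for $2\leq i\leq(p-3)/2$. Descending from $a_{(p-1)/2}=0$, we get
$c=0$.
\end{proof}

\section{The Special algebra}

\subsection{Definition and basic properties}

From now on $n\geq3$ and $(n,p)\neq(3,3)$. For $X=\sum X^iD_i\in W$ put
$\Div X=\sum D_i(X^i)$, so that $\Div[X,Y]=X(\Div Y)-Y(\Div X)$. Let $S'$ be the kernel of
$\Div$ and let $S=S(n)=[S',S']$. By \cite[Chap. 4, \S3]{SF}, the algebra $S$ is simple, it is
spanned by the elements $D_{ij}(f)=D_j(f)D_i-D_i(f)D_j$ with $f\in A$, and
$$S'=S\oplus F\xi_1\oplus\dots\oplus F\xi_n,\qquad\text{where }\xi_i=x^{\tau-(p-1)\ep_i}D_i .$$
So every divergence-free weight vector lies in $S$, apart from the non-zero multiples of the
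$\xi_i$. In particular $S_0\cong\mathfrak{sl}(n)$ and
\begin{equation}\label{S-weights}
S_\alpha=\{x^\alpha u : u\in T,\ (\alpha+\un1)(u)=0\}\qquad(\un0\leq\alpha\leq\tau).
\end{equation}

\begin{lemma}\label{S-comm}
We have $[S_{\geq1},S_{\geq1}]=S_{\geq2}$. Hence $S_1$ generates $S_{\geq1}$.
\end{lemma}
\begin{proof}
Consider $D_{ij}(x^b)$ with $|b|\geq4$. We may assume $b_i\geq b_j$. If $b_i\geq|b|-1$, then
$b_j\leq1$ and we use
$$[x_i^2D_j,D_{ij}(x^{b-2\ep_i+\ep_j})]=(b_j+1)D_{ij}(x^b).$$
Otherwise $x^b=fg$ with monomials $f,g$ of degree at least $2$, where $f$ is free of $x_i$ and
$g$ is free of $x_j$. Then $[gD_j,fD_i]=D_{ij}(x^b)$. If $x^b$ is divisible by
$\prod_{l\neq i,j}x_l^{p-1}$, which has degree at least $4$, we give at least two linear
factors of this product to each of $f$ and $g$. This ensures that $fD_i\neq\xi_i$ and
$gD_j\neq\xi_j$.
\end{proof}

\subsection{The cocycles and the proof of Theorem \ref{S-theorem}}

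The cochain $\Theta$ is given by $\Theta(D_i,D_j)=D_{ij}(x^\tau)$, and is zero when an
argument lies in $S_{\geq0}$. Define $\phi_0\in C^1(S,W)$ by $\phi_0(X)=x^\tau X$. For
$X,Y\in S$ we have
$$\partial\phi_0(X,Y)=X(x^\tau)Y-Y(x^\tau)X+x^\tau[X,Y]=-\sum_{i,j}D_{ij}(x^\tau X^iY^j).$$
That is, $\partial\phi_0=-\Theta$. Hence $\Theta\in Z^2(S,S)$, and $\phi_0$ induces a cocycle
with values in $W/S$.

Let $\Omega^*$ be the de Rham complex of $A$, on which $W$ acts by the Lie derivatives
$\mathcal L_X$. Contraction with $dx_1\wedge\dots\wedge dx_n$ identifies the $S$-module $W$
with $\Omega^{n-1}$, and $S$ with the exact forms. Let $J_X$ be the matrix $(D_jX^i)_{i,j}$.
Then the formulas
\begin{align*}
\Psi(X,Y)&=\tr(dJ_X\wedge dJ_Y)=\sum_{i,j}d(D_jX^i)\wedge d(D_iY^j)&&\text{if }n=3,\\
\Phi_i(X,Y)&=dx_i\wedge dX^i\wedge dY^i&&\text{if }(n,p)=(4,3)
\end{align*}
define elements of $C^2(S,S)$.

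\emph{They are cocycles.} The algebra $W$ acts on $\Omega^1\otimes_A{\rm End}_A(W)$, the
matrices of $1$-forms, by $X\cdot\theta=\mathcal L_X\theta-[J_X,\theta]$. Applying $d$ to
$$J_{[X,Y]}=X(J_Y)-Y(J_X)-[J_X,J_Y]$$
shows that $X\mapsto dJ_X$ is a $1$-cocycle. Its cup square under the equivariant pairing
$\tr(\theta\wedge\theta')$ is $2\Psi$. Likewise $(X,Y)\mapsto dX^i\wedge dY^i$ is half the cup
square of the $1$-cocycle $X\mapsto\mathcal L_X(dx_i)=dX^i$. Hence
$$\partial\Phi_i(X,Y,Z)=\sum_{\rm cyclic}\mathcal L_X(dx_i)\wedge dY^i\wedge dZ^i
=3\,dX^i\wedge dY^i\wedge dZ^i=0 .$$

\emph{The cocycles $\bar\Psi$ and $\bar\Phi_i$ are not coboundaries.} The type of $\bar\Psi$ is
$\un1$, and
\begin{align*}
\Psi(x_1^2D_2,\ x_2x_3D_1)&=2\,dx_1\wedge dx_3,\\
\Psi(x_1x_3D_2,\ x_1x_2D_1-\tfrac12x_2^2D_2)&=-dx_1\wedge dx_3 .
\end{align*}
Both pairs lie in $S_1$ and have the bracket $x_1x_3(h_1-2h_2)$, so a coboundary with values
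in $V$ takes the same value on them. But $2\neq-1$, since $p\neq3$. The type of $\bar\Phi_1$
is $(-2,1,1,1)$, and by (\ref{bounds}) no non-zero $1$-cochain has this type. But
$\Phi_1(x_2D_1,x_3D_1)=dx_1\wedge dx_2\wedge dx_3$, so $\bar\Phi_1\neq0$. The other $\Phi_i$
follow by symmetry.

The restrictions of $\bar\Phi_i$ to $S_0$ and of $\bar\Psi$ to $S_1$ contradict the equalities
$H^2(S_0,S_{-1})=0$ and $C^2(S_1,S_{-1})^{S_0}=0$ used in Steps II and III of
\cite[Proposition 4.8]{VIV}. This accounts for the difference between the two statements.

\begin{proof}[Proof of Theorem \ref{S-theorem}]
Since $H^1(S,W)=0$ by Proposition \ref{shapiro}, the sequence
$$0\to H^1(S,W/S)\to H^2(S,S)\to H^2(S,W)$$
is exact. By Proposition \ref{quotient} below, the class of $\Theta$ is a basis of the kernel
of the last map. Moreover $H^2(S,W)$ embeds in $\bigoplus H_\mu$. By Proposition \ref{large},
Proposition \ref{rest} below and the preceding verifications, the other cocycles listed in the
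theorem map to a basis of $\bigoplus H_\mu$.
\end{proof}

\begin{pro}\label{quotient}
The class of $\phi_0$ is a basis of $H^1(S,W/S)$.
\end{pro}
\begin{proof}
Let $\phi\in Z^1(S,W/S)$ and $\sigma=\Div\circ\,\phi\in Z^1(S,A)$. The form
$\theta=\sum\sigma(D_i)dx_i$ is closed, so $\sigma'(X)=\sigma(X)-\theta(X)$ is a cocycle. It
vanishes on the $D_i$, whence $D_i(\sigma'(X))=\sigma'([D_i,X])$. The constant term of
$\sigma'$ vanishes on $[S_{\geq0},S_{\geq0}]$. This is all of $S_{\geq0}$, because $S_0$ is
perfect, $S_1=[T\cap S,S_1]$ by (\ref{small}), and Lemma \ref{S-comm} holds. So all Taylor
coefficients of $\sigma'(X)$ vanish, and $\sigma=\theta$.

By the K\"unneth formula and the case of one variable, every closed $1$-form can be written
$df+\sum t_ix_i^{p-1}dx_i$ with $f\in A$ and $t_i\in F$. Thus
$$\Div\phi(X)=X(f)+\sum t_ix_i^{p-1}X^i,$$
with the $t_i$ unique and $f$ unique up to a constant. The coboundary of $Y\in W$ has $t_i=0$
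and $f=\Div Y$, and these $f$ fill the span of the monomials other than $x^\tau$. The cocycle
$\phi_0$ has $t_i=0$ and $f=x^\tau$. So $\phi_0$ is not a coboundary, and it remains to show
that $f=0$ implies $\phi=0$.

Let $f=0$. The element $X=(x_3\cdots x_n)^{p-1}D_1$ of $S$ commutes with $D_2$. Comparing
divergences gives $\phi(X)\equiv t_1x_2\xi_2$ and $\phi(D_2)\equiv t_2x_2^{p-1}h_1$ modulo
$S'$. As $S$ acts trivially on $S'/S$, we get
$$0=D_2\cdot\phi(X)-X\cdot\phi(D_2)=t_1\xi_2-t_2\xi_1\quad\text{in }W/S.$$
Hence $t_1=0$, and all $t_i$ vanish by symmetry. So $\phi$ takes values in the trivial module
$S'/S$, and it is zero because $S$ is perfect.
\end{proof}

\subsection{Computation of the remaining types}

\begin{pro}\label{rest}
Let $L=S$ and let $\mu\leq\tau$ be admissible. Then $H_\mu=0$, unless $n=3$ and $\mu=\un1$, or
$(n,p)=(4,3)$ and $\mu=\un1-3\ep_i$ for some $i$. In these cases $\dim H_\mu\leq1$.
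\end{pro}
\begin{proof}
Let $c$ be a cocycle of type $\mu$. The coordinates of $\mu$ are congruent modulo $p$ and
$\mu^-\leq2$, so up to a permutation we are in one of four cases. In the last three
$|\mu|\geq3$.

\smallskip
\fbox{A} $\mu=(-1,-1,p-1,\dots,p-1)$ or $\mu=(-2,p-2,\dots,p-2)$.

If $\mu_k<0$, then $(\mu-\ep_k)^-=3$ and so $c_k=0$. By Proposition \ref{scalar}, only the
types with $|\mu|\leq2$ remain.

For the first shape this means $|\mu|=2$. A non-zero value of $c$ on weight vectors then
involves some $X=x_iD_j$ with $i\neq j$ and some $Y\in S_1$. Choose $k\in\{1,2\}$ different
from $j$, so that $X,Y\in\q_k$. For $l\neq k$, the $D_k$-component of
$\partial c(x_lD_k,X,Y)=0$ reads $c_l(X,Y)=0$. Thus $c=0$.

For the second shape it means $p=3$ and $n\in\{4,5\}$. Let $Z=x_iD_j$ with distinct
$i,j\geq2$. Then $c(Z,\cdot)=0$ by weight, so
$$Z\cdot c(X,Y)=c([Z,X],Y)+c(X,[Z,Y]).$$
If $n=5$, the only coefficient of $c$, up to permutations, is $c_5(x_2D_1,x_3x_4D_1)$. Taking
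$(Z,X,Y)=(x_3D_4,x_2D_1,x_4^2D_1)$ shows that it is zero. If $n=4$, the coefficients are
$c_4(x_2D_1,x_3D_1)$ and its two images under cyclic permutation of $2,3,4$. Taking
$(Z,X,Y)=(x_4D_2,x_2D_1,x_3D_1)$ and its cyclic images shows that they are equal.

\smallskip
\fbox{B} $\mu=(b,p-1,\dots,p-1)$ with $b=-1$ or $b=p-1$.

All the $x_iD_j$ with $j\geq2$ and $i\neq j$ lie in $K$, because $P(x_iD_j)=0$. Under their
action $X=x_2^2D_1$ generates $S_1\cap AD_1=\langle x_ix_jD_1: i,j\geq2\rangle$. By Lemma
\ref{gen} it suffices to show that $X\in K$. We have $P(X)=S_{\mu-2\ep_2}$. If $b=p-1$ this
space is zero, since $\Div(x^{\tau-\ep_2}D_2)\neq0$. If $b=-1$ it is spanned by $x_3Y$, where
$Y=x^{\mu+\ep_1-2\ep_2-\ep_3}D_1\in S_{\geq1}$. The element $Z=x_3(4h_1+2h_2-3h_3)$ of $S_1$
satisfies $P(Z)=0$, $[Z,X]=0$ and $[Z,Y]=-4x_3Y$, so (R) applies.

\smallskip
\fbox{C} $\mu=\un1$.

Let $\nu=\lambda$, or $\nu=\lambda-\ep_i+\ep_j$ with distinct $i,j\geq2$. By
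(\ref{S-weights}), $S_\nu$ is spanned by
$$[x_1D_l,\ x_lx^\nu D_1]=x^\nu\bigl((\nu_l+1)h_1-h_l\bigr),\qquad l=2,\dots,n.$$
For $\nu=\lambda$ these brackets form a basis, and $x_lx^\lambda D_1$ spans $P(x_1D_l)$. So a
unique correction puts all the $x_1D_l$ in $K$. The other values of $\nu$ then give
$x_iD_j\in K$, by (R). As in case B, it remains to consider $X=x_2^2D_1$. Here $P(X)$ is
spanned by $Y=x_1x_3\cdots x_nD_2$. The number $\omega(X,Y)$ depends linearly on $c$, so
$\dim H_\mu\leq1$. If $n\geq4$, then $x_3D_4$ commutes with $X$ and
$2Y=[x_3D_4,\,x_1x_4^2x_5\cdots x_nD_2]$, so $X\in K$ by (R).

\smallskip
\fbox{D} $\mu=\un a$ with $2\leq a\leq p-2$.

Put $w=h_1-h_3$ and $Z_j=x_j(2h_1-h_j)$ for $j\geq2$. By Lemma \ref{onto} below, the maps
$\ad(x_2w):S_{\lambda-\ep_2}\to S_\lambda$ and $\ad Z_j:S_{\lambda-\ep_j}\to S_\lambda$ are
bijective; the two scalars of the lemma are $-1,-1$ and $a-1,a$ respectively. In particular
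we can correct $\omega$ so that $x_2w\in K$.

In the following table $i,j\geq2$, $Z=x^\gamma v$, and $\beta+\gamma$ is the weight of $P(X)$.
In every row $|\beta|\geq1$, and Lemma \ref{onto} gives $P(X)=[Z,S_\beta]$. So by (R),
$X\in K$ as soon as $Z$ and $[Z,X]$ are in $K$.
{\small
$$\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c|c|c|c}
 &Z&X&[Z,X]&\un a-\beta&\beta(v)&\gamma(v)\\ \hline
1&x_2w&x_1x_3w&0&2\ep_1+\ep_2+\ep_3&-1&0\\
2&x_1x_3w&x_2^2w&0&2\ep_1+2\ep_2+\ep_3&-1&0\\
3&x_2w&x_2u\in S_{\ep_2}&-u_2x_2^2w&\ep_1+2\ep_2&-1&0\\
4&Z_2&Z_j\ (j\geq3)&0&\ep_1+\ep_2+\ep_j&a-1&-1\\
5&x_i(h_1+h_j-h_i)&x_1D_j\ (j\neq i)&0&2\ep_1+\ep_i-\ep_j&a&-1\\
6&x_1D_j&x_ix_jD_1&\text{in }S_{\ep_i}&\ep_1+\ep_i&a-\delta_{ij}&-1
\end{array}$$}

Rows 1--3 give $S_{\ep_2}\subset K$, and then row 4 gives $Z_j\in K$ for all $j\geq2$.
Repeating the correction and rows 1--3 with the indices $2$ and $j$ interchanged, we find a
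linear form $g$ on $S_\lambda$ such that $\omega(X,Y)=g([X,Y])$ for all $X\in S_{\ep_j}$.
Since $Z_j\in K$, this form kills $[Z_j,S_{\lambda-\ep_j}]=S_\lambda$. Hence
$S_{\ep_j}\subset K$ for all $j\geq2$. Now rows 5 and 6 give the hypotheses of Lemma
\ref{gen}.
\end{proof}

\begin{lemma}\label{onto}
Let $Z=x^\gamma v$, with $v\in T$ and $(\gamma+\un1)(v)=0$, where either $\gamma\geq\un0$, or
$\gamma=\ep_1-\ep_j$ and $v=h_j$. Suppose that $\beta$ and $\beta+\gamma$ lie between $\un0$
and $\tau$, and that the scalars $\beta(v)$ and $\beta(v)-\gamma(v)$ are non-zero. Then
$\ad Z:S_\beta\to S_{\beta+\gamma}$ is surjective. It is bijective if
$\beta+\gamma\leq\un{p-2}$.
\end{lemma}
\begin{proof}
For $u\in T$ we have $[Z,x^\beta u]=x^{\beta+\gamma}Mu$, where $Mu=\beta(v)u-\gamma(u)v$. The
map $M$ is invertible, since it acts by $\beta(v)-\gamma(v)$ on $v$ and by $\beta(v)$ on
$T/Fv$. Moreover
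$$(\beta+\gamma+\un1)(Mu)=\beta(v)\cdot(\beta+\un1)(u),$$
so surjectivity follows from (\ref{S-weights}). If $\beta+\gamma\leq\un{p-2}$, then
multiplication by $x^{\beta+\gamma}$ is injective on $T$.
\end{proof}

\end{document}
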